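# Thick subcategories and τ-perpendicular subcategories: a proof without reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Børve and Kaipel proved that, in a 0-Auslander extriangulated category, the thick subcategories generated by presilting objects containing the projective-injectives correspond bijectively to the τ-perpendicular subcategories of an associated algebra. Their proof compares silting reduction with τ-tilting reduction. We give a direct proof in the same generality. Its main step uses one universal extension and two approximations. The same tools give short proofs that the g-vector cones form a fan and that its thick partition is admissible.

## 1. Introduction

### Setting

Let $k$ be a field. Let $(\mathcal C,\mathbb E)$ be a Hom-finite Krull–Schmidt 0-Auslander extriangulated $k$-category [NP, GNP] with a basic projective silting object $T$. Let $N$ be the maximal basic projective-injective object, and let $[N]$ be the ideal of morphisms factoring through $\operatorname{add}N$. Put
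$$\Lambda=\operatorname{End}_{\mathcal C}(T)/[N],\qquad \overline X=\mathcal C(T,X)/[N](T,X)\in\operatorname{mod}\Lambda .$$
We write $\operatorname{Hom}$ for $\operatorname{Hom}_\Lambda$.

An object $U$ is *presilting* if $\mathbb E(U,U)=0$. A subcategory is *thick* if it is closed under summands and has the two-out-of-three property for conflations.

A *presentation* of $X$ is a conflation $T_1\overset{x}{\rightarrowtail}T_0\overset{\pi}{\twoheadrightarrow}X$ with $T_0,T_1\in\operatorname{add}T$. For $L\in\operatorname{mod}\Lambda$, the object $X$ is *$L$-semistable* if $\operatorname{Hom}(\overline x,L)$ is bijective. For $\mathcal X\subseteq\mathcal C$ and $\mathcal Y\subseteq\operatorname{mod}\Lambda$, put
$$\mathcal W(\mathcal X)=\{L:\text{every }X\in\mathcal X\text{ is }L\text{-semistable}\},$$
$$\mathcal T(\mathcal Y)=\{X: X\text{ is }L\text{-semistable for every }L\in\mathcal Y\}.$$

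For a module $M$ and a projective module $P$, put $J(M,P)=M^\perp\cap{}^\perp(\tau M)\cap P^\perp$, where $\perp$ refers to $\operatorname{Hom}$. The pair $(M,P)$ is *τ-rigid* if $\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)$. In that case $J(M,P)$ is called *τ-perpendicular*.

Finally, $I_U$ denotes the sum of the injective non-projective indecomposable summands of $U$. The projective object $\Omega I_U$ is defined by a conflation $\Omega I_U\rightarrowtail Q\twoheadrightarrow I_U$ with $Q\in\operatorname{add}N$ [GNP, Lem. 3.12].

**Theorem** (Børve–Kaipel [BK, Thm. 4.9]).

1. *Each $\mathcal W(\mathcal X)$ is wide and each $\mathcal T(\mathcal Y)$ is thick. The maps $\mathcal W,\mathcal T$ form an antitone Galois connection, and $\mathcal W(\mathcal X)=\mathcal W(\operatorname{thick}\mathcal X)$.*
2. *If $U$ is presilting, then $\mathcal T\mathcal W(U)=\operatorname{thick}(U\oplus N)$.*
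3. *$\mathcal W$ and $\mathcal T$ restrict to mutually inverse, inclusion-reversing bijections*
$$\{\operatorname{thick}(U\oplus N): U\text{ presilting}\}\ \longleftrightarrow\ \{\tau\text{-perpendicular subcategories of }\operatorname{mod}\Lambda\}.$$
4. *If $U$ is presilting, then $\mathcal W(U)=J(\overline U,\overline{\Omega I_U})$.*

### Previous work

Garcia [G1] introduced $\mathcal W$ and $\mathcal T$ for $\mathcal C=\mathcal K^{[-1,0]}(\operatorname{proj}\Lambda)$. She obtained a bijection between thick subcategories with enough injectives and left finite wide subcategories; see also [G2]. The theorem above was new in [BK] even for that category, and I know of no other proof.

The difficult part is (2). The proof in [BK] passes to the localisation $\mathcal C/\operatorname{thick}U$. It uses silting reduction [Bø], a Verdier-type correspondence for thick subcategories, Bongartz completions, Jasso's equivalence [J], and results of Pan–Zhu [PZ]. It then verifies that semistability is compatible with the two reductions. The other parts use an extriangulated horseshoe lemma and a passage through the derived category.

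### What is new

The contribution is a proof that uses none of these tools. If $X\in\mathcal T\mathcal W(U)$ and $\mathbb E(U,X)=0$, we test $X$ against a single module, a quotient of $\overline X$. This forces the right $\operatorname{add}(U\oplus N)$-approximation of $X$ to be a deflation. Repeating once gives a resolution, which stops by heredity. This is Section 3.

Sections 2 and 4 translate between $\mathcal C$ and $\operatorname{mod}\Lambda$. Their content is essentially known [AIR, GNP, PZ, G1, BK], but we prove all of it. The proof of the theorem relies only on the definition of $\tau$ and the following basic facts.

**(F1)** A conflation $A\rightarrowtail B\twoheadrightarrow C$ with class $\delta$ gives exact sequences
$$\mathcal C(Y,A)\to\mathcal C(Y,B)\to\mathcal C(Y,C)\xrightarrow{f\mapsto f^*\delta}\mathbb E(Y,A)\to\mathbb E(Y,B)\to\mathbb E(Y,C)\to0,$$
$$\mathcal C(C,Y)\to\mathcal C(B,Y)\to\mathcal C(A,Y)\xrightarrow{f\mapsto f_*\delta}\mathbb E(C,Y)\to\mathbb E(B,Y)\to\mathbb E(A,Y)\to0$$
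[NP, Cor. 3.12]. The final zeros express that $\mathcal C$ is hereditary [GNP, Prop. 2.1].

**(F2)** Every object has a presentation, and every object of $\operatorname{add}T$ has an inflation into an object of $\operatorname{add}N\subseteq\operatorname{add}T$. This is the 0-Auslander condition. Indeed, all projectives lie in $\operatorname{add}T$, because silting subcategories are maximal presilting [AT1, Lem. 5.3].

**(F3)** If $gf$ is an inflation, so is $f$. If $gf$ is a deflation, so is $g$. This holds whenever idempotents split [Kl, Prop. C].

## 2. Semistability as orthogonality

For an object $X$ with presentation $x$, put $e(X,L)=\operatorname{coker}\operatorname{Hom}(\overline x,L)$.

**Lemma 1.**

- (a) *The functor $\overline{(-)}$ sends conflations to right exact sequences.*
- (b) *$\mathbb E(X,Y)\cong e(X,\overline Y)$, naturally in $Y$. In particular, $\mathbb E(X,Y)$ is finite-dimensional, and $\mathbb E(X,f)$ depends only on $\overline f$.*
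- (c) *Every map between projectives in $\operatorname{mod}\Lambda$ is isomorphic to $\overline x$ for some presentation $x$.*
- (d) *The functor $\overline{(-)}$ is dense and full.*

*Proof.* For $P\in\operatorname{add}T$, the map $\mathcal C(P,Y)\to\operatorname{Hom}(\overline P,\overline Y)$ is onto with kernel $[N](P,Y)$, since this holds for $P=T$. The modules $\overline P$ are exactly the projective ones.

(a) The sequence $\mathcal C(T,A)\to\mathcal C(T,B)\to\mathcal C(T,C)\to0$ is exact. It stays exact modulo $[N]$, because $N$ is projective and so $[N](T,B)\to[N](T,C)$ is onto.

(b) By (F1), $\mathbb E(X,Y)=\operatorname{coker}\mathcal C(x,Y)$. This cokernel is unchanged modulo $[N]$, because $N$ is injective and so $[N](T_0,Y)\to[N](T_1,Y)$ is onto.

(c) Write the map as $\overline f$ with $f\colon T_1\to T_0$ in $\operatorname{add}T$. Choose an inflation $i\colon T_1\rightarrowtail Q$ with $Q\in\operatorname{add}N$. By (F3), $x=\binom fi\colon T_1\to T_0\oplus Q$ is an inflation, and $\overline x\cong\overline f$.

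(d) Density follows from (a) and (c). Given $\varphi\colon\overline X\to\overline Y$, choose $g\colon T_0\to Y$ with $\overline g=\varphi\overline\pi$. Then $gx\in[N]$, so $gx=hx$ for some $h\in[N]$, as in (b). Thus $g-h=f\pi$ for some $f$. Since $\overline\pi$ is onto, $\overline f=\varphi$. ∎

By (a), the kernel of $\operatorname{Hom}(\overline x,L)$ is $\operatorname{Hom}(\overline X,L)$. Hence
$$X\text{ is }L\text{-semistable}\iff\operatorname{Hom}(\overline X,L)=0=e(X,L).\tag{2.1}$$
By (b) and (d), this condition is independent of the presentation.

There is an exact sequence in each variable. For an exact sequence $0\to L'\to L\to L''\to0$, the snake lemma gives
$$\operatorname{Hom}(\overline X,L)\to\operatorname{Hom}(\overline X,L'')\to e(X,L')\to e(X,L)\to e(X,L'')\to0.\tag{2.2}$$
For a conflation $A\rightarrowtail B\twoheadrightarrow C$, we have
$$0\to\operatorname{Hom}(\overline C,L)\to\operatorname{Hom}(\overline B,L)\to\operatorname{Hom}(\overline A,L)\to e(C,L)\to e(B,L)\to e(A,L)\to0.\tag{2.3}$$
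Exactness at the first two terms follows from (a). For the rest, write $L=\overline Y$ and use the second sequence in (F1). That sequence descends to (2.3) because $\overline{(-)}$ is full and $f_*\delta$ depends only on $\overline f$.

**Proof of (1).** The map $\operatorname{Hom}(\overline x,-)$ is a natural transformation between exact functors. By the five lemma, the modules on which it is invertible are closed under kernels, cokernels and extensions. So $\mathcal W(\mathcal X)$ is wide. By (2.1) and (2.3), $\mathcal T(\mathcal Y)$ is thick.

By definition, $\mathcal Y\subseteq\mathcal W(\mathcal X)$ if and only if $\mathcal X\subseteq\mathcal T(\mathcal Y)$. The latter condition is unchanged when $\mathcal X$ is replaced by $\operatorname{thick}\mathcal X$. ∎

## 3. The main step

Let $U$ be presilting. We use two classical constructions, valid for any object $X$.

- A *right $\operatorname{add}U$-approximation* is a morphism $u\colon U_0\to X$, with $U_0\in\operatorname{add}U$, through which every morphism $U\to X$ factors. One exists by Hom-finiteness.
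- Bongartz's *universal extension* [Bo] is a conflation $X\rightarrowtail X'\twoheadrightarrow U^m$ whose class has a basis of $\mathbb E(U,X)$ as its components. The map $\mathcal C(U,U^m)\to\mathbb E(U,X)$ is then onto, so $\mathbb E(U,X')=0$ by (F1).

Our test module is the torsion-free quotient familiar from [J].

**Lemma 2.** *Suppose $\mathbb E(U,X)=0$, and let $u\colon U_0\to X$ be a right $\operatorname{add}U$-approximation. Then $L=\operatorname{coker}\overline u$ lies in $\mathcal W(U)$.*

*Proof.* The functor $e(U,-)$ vanishes on $\overline X$ and $\overline{U_0}$. Hence it vanishes on their quotients $L$ and $\operatorname{im}\overline u$. By (2.2), the map $\operatorname{Hom}(\overline U,\overline X)\to\operatorname{Hom}(\overline U,L)$ is therefore onto. It is also zero, since by fullness every map $\overline U\to\overline X$ factors through $\overline u$. Thus $\operatorname{Hom}(\overline U,L)=0=e(U,L)$. ∎

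**Proof of (2).** The object $U\oplus N$ is presilting, and $\mathcal W(U\oplus N)=\mathcal W(U)$. So we may assume $N\in\operatorname{add}U$. The subcategory $\mathcal S=\mathcal T\mathcal W(U)$ is thick and contains $U$. We must show $\mathcal S\subseteq\operatorname{thick}U$. Put
$$\mathcal S^+=\{X\in\mathcal S:\mathbb E(U,X)=0\}.$$

*Claim. Every $X\in\mathcal S^+$ admits a conflation $K\rightarrowtail U_0\twoheadrightarrow X$ with $U_0\in\operatorname{add}U$ and $K\in\mathcal S^+$.*

Take $u$ and $L$ as in Lemma 2. Since $X\in\mathcal S$ and $L\in\mathcal W(U)$, we have $\operatorname{Hom}(\overline X,L)=0$. But $L$ is a quotient of $\overline X$. So $L=0$, and $\overline u$ is onto.

Consequently the deflation $\pi\colon T_0\twoheadrightarrow X$ factors through $u$ modulo $[N]$. Morphisms in $[N](T_0,X)$ also factor through $u$, because $N\in\operatorname{add}U$. So $\pi$ factors through $u$, and $u$ is a deflation by (F3). Its cocone $K$ lies in $\mathcal S$ by thickness. The exact sequence
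$$\mathcal C(U,U_0)\twoheadrightarrow\mathcal C(U,X)\to\mathbb E(U,K)\to\mathbb E(U,U_0)=0$$
gives $K\in\mathcal S^+$, proving the claim.

Now let $X\in\mathcal S$. In its universal extension $X\rightarrowtail X'\twoheadrightarrow U^m$ we have $X'\in\mathcal S^+$. Apply the claim twice:
$$K\rightarrowtail U_0\twoheadrightarrow X',\qquad K'\rightarrowtail U_1\twoheadrightarrow K,\qquad K,K'\in\mathcal S^+.$$
By heredity, $\mathbb E(K,K')$ is a quotient of $\mathbb E(U_0,K')=0$. So the second conflation splits, and $K\in\operatorname{add}U$. Therefore $X'$, and then $X$, lies in $\operatorname{thick}U$. ∎

The proof also shows that every object of $\operatorname{thick}(U\oplus N)$ is built from $\operatorname{add}(U\oplus N)$ by one cone and one cocone. For two-term complexes, this description is due to Garcia [G2, §3].

## 4. Translation to τ-rigid pairs

**Proof of (3).** Let $X$ have presentation $x$. The map $\overline x$ is a projective presentation of $\overline X$. So it is the direct sum of a minimal presentation $p\colon P_1\to P_0$, an isomorphism, and a map $P_X\to0$ with $P_X$ projective.

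Let $D$ be $k$-duality and $\nu$ the Nakayama functor. Apply $\operatorname{Hom}(L,-)$ to the sequence $0\to\tau\overline X\to\nu P_1\to\nu P_0$ that defines $\tau\overline X$, and use $\operatorname{Hom}(L,\nu P_i)\cong D\operatorname{Hom}(P_i,L)$. As in [AIR, Prop. 2.4], this gives $\operatorname{coker}\operatorname{Hom}(p,L)\cong D\operatorname{Hom}(L,\tau\overline X)$. Therefore
$$e(X,L)\cong D\operatorname{Hom}(L,\tau\overline X)\oplus\operatorname{Hom}(P_X,L).\tag{4.1}$$
Taking $L$ simple shows that $X$ determines $P_X$ up to isomorphism.

By (2.1) and (4.1), $\mathcal W(X)=J(\overline X,P_X)$. Taking $L=\overline X$ in (4.1) shows that $X$ is presilting if and only if $(\overline X,P_X)$ is τ-rigid. By Lemma 1(c), every pair $(M,P)$ arises from some $X$.

Thus the τ-perpendicular subcategories are exactly the $\mathcal W(U)$ with $U$ presilting. By (1) and (2),
$$\mathcal W(\operatorname{thick}(U\oplus N))=\mathcal W(U),\qquad\mathcal T(\mathcal W(U))=\operatorname{thick}(U\oplus N).$$
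These are the required inverse bijections. ∎

The bijection is now proved. Part (4) only identifies $P_U$ in the notation of [BK].

**Proof of (4).** Write $U=X\oplus N'\oplus I_U$, where $N'\in\operatorname{add}N$ and $X$ has no nonzero injective summand. By construction, $P_{N'}=0$ and $P_{I_U}=\overline{\Omega I_U}$. It remains to show $P_X=0$.

Let $\delta$ be the class of a presentation $x$ of $X$, and write $P_X=\overline P$ with $P\in\operatorname{add}T$. Choose $s\colon P\to T_1$ and $r\colon T_1\to P$ with $\overline{rs}=1$ and $\overline{xs}=0$. Choose a conflation $P\rightarrowtail Q\twoheadrightarrow I$ with $Q\in\operatorname{add}N$ and class $\varepsilon$. By heredity, $I$ is injective.

We have $x_*s_*\varepsilon=0$ by Lemma 1(b), and $\mathbb E(X,Q)=0$. So (F1) gives $a\colon I\to X$ and $b\colon X\to I$ with $s_*\varepsilon=a^*\delta$ and $r_*\delta=b^*\varepsilon$. Hence
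$$(ba)^*\varepsilon=r_*a^*\delta=(rs)_*\varepsilon=\varepsilon.$$
Since $X$ and $I$ have no common nonzero summand, $ba$ lies in the radical of $\operatorname{End}(I)$ and is nilpotent. So $\varepsilon=0$. Then $P\in\operatorname{add}N$, and $P_X=0$. ∎

This completes the proof of the theorem.

## 5. The g-vector fan and its thick partition

This section is not needed for the theorem. It shows that the construction of the picture category in [BK, Thm. 3.5, Props. 4.3 and 4.10] also needs no reduction theory. We do not revisit the comparison with dg categories or the functoriality results of [BK].

We use two further standard results.

- **(K1)** In a Krull–Schmidt extriangulated category, the indecomposable summands of a basic silting object give a basis of $K_0$ [AT2, Thm. 4.1].
- **(K2)** Every presilting object of $\mathcal C$ is a summand of a silting object [GNP, Cor. 4.8].

For presilting $U$, let $\sigma(U)\subseteq K_0(\mathcal C)_{\mathbb R}$ be the cone spanned by the classes of its indecomposable summands. By (K1) and (K2), the classes of non-isomorphic summands are linearly independent, and $\sigma(U)$ is full-dimensional exactly when $U$ is silting. Applying (K1) to $\operatorname{thick}U$ shows that the span of $\sigma(U)$ depends only on $\operatorname{thick}U$.

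**Proposition 3.**

- (a) *The cones $\sigma(U)$ form a rational simplicial fan.*
- (b) *Let $U,V$ be basic presilting objects with $\operatorname{thick}U=\operatorname{thick}V$, and let $q$ be the quotient map by the common span of their cones. For each basic presilting $U'$ with summand $U$, there is a unique basic presilting $V'$ with summand $V$ such that $q\sigma(U')=q\sigma(V')$. Moreover, $\operatorname{thick}U'=\operatorname{thick}V'$.*
- (c) *If $N=0$, this fan is the g-vector fan of $\Lambda$, and the partition by thick subcategories equals the partition by τ-perpendicular subcategories.*

Part (b) says that the partition by thick subcategories is admissible. It therefore defines a category [Ka, Prop. 3.8], the picture category of $\mathcal C$. The partitioned fan of $\Lambda$ in (c) gives the τ-cluster morphism category [STTW, Thm. 1.1; Ka, §6.3]. So the two categories agree when $N=0$.

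*Proof.* (a) By (2.3), the formula $\langle[X],L\rangle=\dim\operatorname{Hom}(\overline X,L)-\dim e(X,L)$ extends linearly to $K_0(\mathcal C)_{\mathbb R}$. Let $\theta$ lie in the relative interior of $\sigma(U)$. Following [Y, BST], we show that
$$e(U,L)=0\iff\langle\theta,L''\rangle\ge0\text{ for every quotient }L''\text{ of }L.$$
The forward implication follows from (2.2). Conversely, choose $L'\subseteq L$ maximal with $e(U,L')=0$, and put $L''=L/L'$. The image of a nonzero map $\overline U\to L''$ would enlarge $L'$, by (2.2). So $\operatorname{Hom}(\overline U,L'')=0$. Now $\langle\theta,L''\rangle\ge0$ forces $e(U,L'')=0$, and hence $e(U,L)=0$.

If $\theta$ also lies in the relative interior of $\sigma(V)$, then $e(U,-)$ and $e(V,-)$ vanish on the same modules. Thus $U\oplus V$ is presilting, and linear independence gives $\operatorname{add}U=\operatorname{add}V$. Applying this to faces shows that any two cones meet in the cone of their common summands.

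(b) Put $\mathcal A=\mathcal W(U)=\mathcal W(V)$. Suppose first that $X$ is any object with $\mathbb E(U,X)=0=\mathbb E(X,U)$. The module $L_X=\operatorname{coker}\overline u\in\mathcal A$ of Lemma 2 represents the functor $\operatorname{Hom}(\overline X,-)$ on $\mathcal A$. Since $e(X,-)$ is right exact and vanishes on $\overline{U_0}$,
$$\mathbb E(X,X)\cong e(X,L_X).\tag{5.1}$$
The same holds with $V$ in place of $U$.

Write $U'=U\oplus X$, with $X=\bigoplus X_i$ and each $X_i$ indecomposable. Take a universal extension $X_i\rightarrowtail Z_i\twoheadrightarrow V^{m_i}$, followed by the dual construction $V^{n_i}\rightarrowtail Y_i\twoheadrightarrow Z_i$. Then $Y=\bigoplus Y_i$ satisfies $\mathbb E(V,Y)=0=\mathbb E(Y,V)$.

By (2.3), the maps $X_i\to Z_i\leftarrow Y_i$ identify $\operatorname{Hom}(\overline X,-)$ with $\operatorname{Hom}(\overline Y,-)$ on $\mathcal A$. They also give $e(X,L)\cong e(Y,L)$ for $L\in\mathcal A$. So $L_X\cong L_Y$, and (5.1) gives $\mathbb E(Y,Y)\cong\mathbb E(X,X)=0$.

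Let $V'$ be basic with $\operatorname{add}V'=\operatorname{add}(V\oplus Y)$. It is presilting, and $\operatorname{thick}V'=\operatorname{thick}U'$. Since $q[X_i]=q[Y_i]$, we have $q\sigma(U')\subseteq q\sigma(V')$, and these cones have equal dimension. By symmetry, $q\sigma(V')\subseteq q\sigma(U'')$ for some $U''$ with summand $U$, again with equal dimension. The cones containing a fixed cone of a fan project bijectively onto the cones of a fan [F, p. 52]. Hence both inclusions are equalities, and $V'$ is unique.

(c) When $N=0$, the functor $\overline{(-)}$ on $\operatorname{add}T$ identifies $K_0(\mathcal C)$ with $K_0(\operatorname{proj}\Lambda)$. Under this identification, $[X]$ is the g-vector of $(\overline X,P_X)$. A nonzero presilting object has nonzero class, so its pair is nonzero.

Lift the indecomposable summands of a τ-rigid pair one at a time, by Lemma 1(c). The lifts are therefore indecomposable, and their sum is presilting with the same cone as the pair. Every presilting object has the same class as such a sum, hence the same cone by (a). So the fans agree. The partitions agree by the theorem. ∎
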